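\documentclass[11pt]{amsart}
\usepackage{hyperref}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\av}{av}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[The Lov\'asz Local Lemma in NC without slack]{Deterministic parallel algorithms for the Lov\'asz Local Lemma without slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lov\'asz Local Lemma shows that a family of bad-events can be avoided when each has probability at most $p$, each depends on at most $d$ bad-events, and $epd \le 1$. The NC algorithms of Chandrasekaran et al.\ (2013), Haeupler \& Harris (2017) and Harris (2018, 2023) require the stronger condition $epd^{1+\epsilon} \le 1$ for a constant $\epsilon > 0$. We give an NC algorithm under the original condition $epd \le 1$. It applies to bad-events on polylogarithmically many variables whose conditional probabilities can be computed, with no restriction on $d$. More generally, it works up to Shearer's criterion with inverse-polylogarithmic multiplicative slack.

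The algorithm moves the biases of the variables in small simultaneous steps, guided by ratios of the independence polynomial. Its main subroutine approximates the Taylor coefficients of these ratios, up to any polylogarithmic order, in NC and for unbounded degree.

As an application, we find in NC a satisfying assignment to any $k$-CNF formula in which each clause meets at most $2^k/e - 1$ others. This holds for all $k$, and the bound is asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}
Many existence proofs concern $n$ independent random variables and a family $\cB$ of $m$ \emph{bad-events}, where each $B \in \cB$ is determined by a set $Y_B$ of variables. Two bad-events are \emph{dependent} if they share a variable. The Lov\'asz Local Lemma (LLL) \cite{el} states that some configuration avoids all of $\cB$, provided that every bad-event has probability at most $p$, is dependent with at most $d$ bad-events (itself included), and $epd \le 1$. The best possible condition in terms of the probabilities and the dependency graph is Shearer's criterion \cite{shearer}.

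With randomness, the problem of finding such a configuration is well understood. The resampling algorithm of Moser \& Tardos \cite{mt} runs in expected polynomial time, and it has an RNC version when the criterion holds with a small multiplicative slack. Both facts extend to Shearer's criterion \cite{ks,hh}.

The standard way to remove the randomness is to list all possible witnesses for a long run of this algorithm, and then to choose the random bits so that none of them occurs. If the criterion holds with a factor $\lambda$ to spare, then the witnesses need about $\log m/\log \lambda$ nodes, with about $d$ choices for each node. So the list has polynomial size only when $\lambda \ge d^{\Omega(1)}$. For this reason, the NC algorithm of Harris \cite{harris1} for bad-events on polylogarithmically many variables assumes $epd^{1+\epsilon} \le 1$ and uses $(mn)^{O(1/\epsilon)}$ processors. In this paper we show that, in the same setting, one can take $\epsilon = 0$.

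\subsection{Earlier derandomizations}
Moser \& Tardos \cite{mt} derandomized their algorithm for constant $d$. Chandrasekaran, Goyal \& Haeupler \cite{cgh} handled unbounded $d$ with slack in the exponent, and obtained an NC algorithm for bad-events with shallow decision trees. Later work \cite{hh,harris1,harris2} improved the parallel time, enlarged the class of bad-events, and extended the method to Shearer's criterion. All of these algorithms need either bounded degree or slack in the exponent. The same two regimes appear in the recent work of Mishra \& Tsintsilidas \cite{mishra}, who reduce the slack-free problem to the total search problem \textsc{LossyCode}.

The closest precursor of our method is due to Harvey, Srivastava \& Vondr\'ak \cite{hsv}. They use the fact that the independence polynomial is affine in the bias of each variable, and they round the variables one at a time while remaining in Shearer's region. This takes subexponential time, and there are two obstacles to doing better. First, their evaluation algorithm has an exponent that grows with the degree and with the inverse of the slack. Second, the rounding can drive the instance to the boundary of the region, where no slack is left for the evaluation. We must overcome both obstacles, and must also round many variables at once.

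\subsection{Our contributions and overview}
Section~\ref{sec:wdag} reviews the relation between witness DAGs and the independence polynomial, and bounds the weight of large witness DAGs in terms of the weight of small ones.

In Section~\ref{sec:count}, we approximate in NC the total weight of the witness DAGs of any polylogarithmic size. There are superpolynomially many of them, so we assemble them from weighted samples. The error of a sample is measured by a second moment, which can be computed by counting shorter witness DAGs. The resulting recursion has constant depth.

In Section~\ref{sec:round}, we fix a set of random bits while preserving Shearer's criterion, losing only a factor $1 + 1/\polylog(mn)$. We use a potential function built from ratios of the independence polynomial. If the witness DAGs that it counts are large on average, then giving up a tiny amount of slack decreases the potential. If they are small on average, then at least half of the unfixed bits are far enough from criticality to be moved together.

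In Section~\ref{sec:lll}, we obtain our main results. Theorem~\ref{thm:main} is an NC algorithm for Shearer's criterion with inverse-polylogarithmic slack, when all probabilities are raised to an inverse-polynomial floor. Theorem~\ref{thm:sym} is an NC algorithm for the condition $epd \le 1$ itself. Both use the same oracle for the bad-events as \cite{harris1}. In Section~\ref{sec:apps}, we apply this to $k$-SAT and hypergraph coloring.

The polynomials in our bounds have large degree, and we do not try to optimize them. We also do not cover bad-events on polynomially many variables, some of which are handled by \cite{harris2} with slack in the exponent.

\subsection{Notation and conventions}
The parameter $N$ is an upper bound on $m$ and $n$, which we may assume exceeds any needed constant. An \emph{NC algorithm} runs on a deterministic EREW PRAM in $\polylog(N)$ time with $N^{O(1)}$ processors. The exponents hidden in $\polylog(N)$ and $N^{O(1)}$ are constants, which may depend on the exponents in the hypotheses. Real arithmetic is carried out to $\polylog(N)$ significant bits. The rounding errors are negligible next to our inverse-polynomial tolerances, and we do not track them.

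We assume throughout that $1 \le |Y_B| \le w \le \polylog(N)$ for all $B$. We say that $B$ \emph{meets} a set $U \subseteq [n]$ if $Y_B \cap U \neq \emptyset$, and we write $B \ni j$ for $j \in Y_B$. For a formal power series $F$ in $y$, we write $F_s$ for the coefficient of $y^s$. The symbol $[\,\cdot\,]$ around a statement is its indicator, and $\log$ is the natural logarithm.

\section{Witness DAGs and the independence polynomial}
\label{sec:wdag}

\begin{definition}
A \emph{witness DAG (wdag)} is a finite directed acyclic graph with nodes labeled by bad-events, in which two distinct nodes are joined by an edge exactly when their labels are dependent. Isomorphic wdags are identified. For nonnegative weights $a = (a_B)_{B \in \cB}$, let $a(G)$ be the product of the weights of the labels of all nodes of $G$. We say that $a$ \emph{converges} if $\sum_G a(G) < \infty$.
\end{definition}

Convergence is equivalent to Shearer's criterion \cite{ks,hh,harris2}. It is preserved by decreasing the weights, and it forces $a_B < 1$ for every $B$.

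For $U \subseteq [n]$, define the independence polynomial
$$
q(U) = \sum_I (-y)^{|I|} \prod_{B \in I} a_B,
$$
where $I$ ranges over the sets of bad-events that do not meet $U$ and whose variable sets are pairwise disjoint. Such a set contains at most one bad-event involving a given variable $j$. Hence
\begin{equation}
\label{eq:rec}
q(U) = q(U \cup \{j\}) - y \sum_{B \ni j, \ Y_B \cap U = \emptyset} a_B \, q(U \cup Y_B).
\end{equation}
We use the classical inversion formula for heaps of pieces.

\begin{proposition}[\cite{cf,viennot}]
\label{prop:heap}
For $U \subseteq [n]$, the formal power series $q(U)/q(\emptyset)$ equals $\sum_G a(G) y^{|G|}$, where $G$ ranges over the wdags all of whose sinks meet $U$. This includes the empty wdag.
\end{proposition}

For each variable $j$, define
$$
Z_j = \frac{q(\{j\})}{q(\emptyset)}, \qquad f_j = 1 - \frac{1}{Z_j} = y \sum_{B \ni j} a_B \frac{q(Y_B)}{q(\{j\})}.
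$$
Thus $Z_{j,s}$, for $s \ge 1$, is the weight of the $s$-node wdags having a single sink that involves $j$.

\begin{proposition}
\label{prop:renewal}
We have $(Z_j^2)_s \le (s+1) Z_{j,s}$ for all $s$. If $a$ converges, then $f_j(1) < 1$. If $a/\lambda$ converges for some $\lambda \in (0,1)$, then $Z_j(1) \le 1/(1-\lambda)$.
\end{proposition}
\begin{proof}
The series $f_j$ has no constant term. Its coefficients are nonnegative, by Proposition~\ref{prop:heap} applied to the bad-events not involving $j$. Since $Z_j = \sum_\ell f_j^\ell$ and $Z_j^2 = \sum_\ell (\ell+1) f_j^\ell$, the first two claims follow. For the last, $f_j(1) \le \lambda f_j(1/\lambda) < \lambda$.
\end{proof}

The next result is a variant of the range arguments of \cite{cgh,hh}.

\begin{proposition}
\label{prop:growth}
Let $S \ge 2$ be even. Suppose that $a_B \ge N^{-2}$ for all $B$, and that $\sum_{s \le S} Z_{j,s} \le 2N^4$ for all $j$. Then $N^{-16/S} a$ converges.
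\end{proposition}
\begin{proof}
Call a wdag a \emph{block} if it has between $S/2$ and $S-1$ nodes and all its sinks meet $Y_B$ for some $B$. Adding a sink labeled $B$ gives a single-sink wdag with at most $S$ nodes. So the blocks have total $a$-weight at most $\sum_B 2N^4/a_B \le 2N^7$. Under $N^{-16/S} a$, their total weight is at most $2/N < 1$.

For a node $v$ of a wdag $G$, let $G(v)$ be the subgraph on the nodes with a path to $v$, including $v$. Suppose that $|G(v)| > S/2$ for some $v$, and choose $v$ to minimize $|G(v)|$ subject to this. Take the union of the graphs $G(u)$ over in-neighbors $u$ of $v$, one at a time, until it has at least $S/2$ nodes. The result is a block, and no edge enters it from the rest of $G$. Thus $G$ is determined by this block and the remaining wdag.

Repeating this, we encode $G$ by a sequence of blocks and a remainder in which every path has at most $S/2$ nodes. There are only finitely many such remainders. The total weight is therefore bounded by a convergent geometric series.
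\end{proof}

\section{Counting witness DAGs in parallel}
\label{sec:count}
Our goal here is to approximate $Z_{j,s}$ for $s \le \polylog(N)$. We proceed in three steps.
\begin{enumerate}
\item We show how to compress a sum over tuples with pairwise constraints, provided that the sum remains small when most of the constraints are dropped.
\item We apply this recursively to sums generated by a type of weighted grammar.
\item We express $Z_{j,s}$ by such a grammar.
\end{enumerate}

\subsection{Compressing tree systems}
Fix a ground set of size $N^{O(1)}$. For a finite measure $\mu$ on its subsets, let $|\mu|$ be the total mass, and let
$$
\av_\mu(U) = \mu \{ Y : Y \cap U = \emptyset \}.
$$
The measures we consider are described implicitly, and may have superpolynomial support.

\begin{definition}
A measure $\rho$ is \emph{accessible} if $|\rho| \le N^{O(1)}$ and, for every constant $c$, the function $\av_\rho$ can be computed within additive error $N^{-c}$ in NC. A measure $\mu$ is \emph{compressible} if, for every accessible $\rho$ and every constant $c$, we can list in NC a measure $\tilde\mu$ with $N^{O(1)}$ atoms such that
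$$
\int \bigl| \av_\mu(U) - \av_{\tilde\mu}(U) \bigr| \, d\rho(U) \le N^{-c}.
$$
\end{definition}

Taking $\rho$ to be a point mass shows that, for compressible $\mu$, each value $\av_\mu(U)$ can be computed within $N^{-c}$ in NC.

\begin{definition}
A \emph{tree system} consists of a tree with at most $\polylog(N)$ nodes and, for each node $v$, a finite measure $\nu_v$ on a set of \emph{labels}. Each label $\alpha$ has a \emph{head}, taken from a set of size $N^{O(1)}$, and a \emph{footprint} $Y(\alpha)$ in the ground set. Each tree edge $uv$ has a predicate $\phi_{uv}$ of the two heads. Each pair of distinct nodes has a predicate $\psi_{uv}$ of the two labels. All predicates are computable in NC.

The \emph{envelope weight} of a labeling $(\alpha_v)$ is $\prod_v \nu_v(\alpha_v) \prod_{uv} \phi_{uv}$. The \emph{measure of the system} is obtained by placing this weight on the set $\bigcup_v Y(\alpha_v)$, for every labeling that satisfies all the predicates $\psi_{uv}$.
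\end{definition}

We first record the effect of changing one node $v$. Fix $\rho$, and let $\nu_{v,H}$ be the restriction of $\nu_v$ to labels with head $H$. An \emph{environment} $\omega$ consists of a set $U$ and labels $\alpha_u$ for all $u \neq v$. Define
$$
\pi_{v,H}(\omega) = \rho(U) \prod_{u \neq v} \nu_u(\alpha_u) \prod \phi, \qquad
\chi(\alpha, \omega) = [Y(\alpha) \cap U = \emptyset] \prod_{u \neq v} \psi_{uv}(\alpha_u, \alpha),
$$
where $\prod \phi$ runs over all tree edges and uses the head $H$ at $v$. Suppose that replacing each $\nu_{v,H}$ by $\tilde\nu_{v,H}$ changes the measure of the system from $\mu$ to $\tilde\mu$. Then
\begin{equation}
\label{eq:replace}
\int |\av_\mu - \av_{\tilde\mu}| \, d\rho \le \sum_H \int \Bigl| \sum_\alpha (\nu_{v,H} - \tilde\nu_{v,H})(\alpha) \, \chi(\alpha,\omega) \Bigr| \, d\pi_{v,H}(\omega).
\end{equation}
Indeed, the remaining conditions on a labeling contribute a factor in $\{0,1\}$ that does not depend on $\alpha$.

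\begin{lemma}
\label{lem:tree}
Suppose that a tree system has $N^{O(1)}$ explicitly listed labels, and that its total envelope weight $E$ is at most $N^{O(1)}$. Then its measure is compressible.
\end{lemma}
\begin{proof}
We may assume $|\rho| \ge 1$, by adding a point mass. Let $K$ be a large power of $N$. We repeat the following two operations until only one node remains.

First, merge a leaf $u$ into its neighbor $v$. The new labels of $v$ are the pairs $(\alpha_u, \alpha_v)$, with weight $\nu_u(\alpha_u) \nu_v(\alpha_v) \phi_{uv} \psi_{uv}$. Such a pair has the head of $\alpha_v$ and the union of the two footprints. It is compatible with a label at another node if both of its components are. This preserves the measure of the system and does not increase $E$.

Second, for each head $H$ in parallel, replace $\nu = \nu_{v,H}$ by a measure $\tilde\nu$ that places mass $|\nu|/K$ on each of $K$ sampled labels. This preserves $E$. To choose the samples, write $\pi = \pi_{v,H}$ and $\Delta = \nu - \tilde\nu$, and consider
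$$
\mathcal E_H = \int \Bigl( \sum_\alpha \Delta(\alpha) \chi(\alpha,\omega) \Bigr)^2 d\pi(\omega) = \sum_{\alpha,\alpha'} \Delta(\alpha) \Delta(\alpha') \int \chi(\alpha,\omega) \chi(\alpha',\omega) \, d\pi(\omega).
$$
There is a probability space of size $N^{O(1)}$ producing $K$ pairwise independent labels, each within total variation distance $1/K$ of $\nu/|\nu|$. (Take a random affine function over a sufficiently large prime field, and map field elements to labels in the right proportions.) Over this space, $\mathcal E_H$ has expectation at most $2 |\nu|^2 |\pi|/K$.

The last integral is the product of $\av_\rho(Y(\alpha) \cup Y(\alpha'))$ and a sum over the labels of the other nodes. Apart from the edge predicates, each factor in that sum involves only one of these nodes. So the sum can be computed by dynamic programming on the tree. By evaluating $\av_\rho$ within $1/K$, we compute $\mathcal E_H$ within $4 |\nu|^2 |\pi|/K$. Trying every point of the probability space, we obtain $\mathcal E_H \le 10 |\nu|^2 |\pi|/K$.

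By Cauchy--Schwarz, the right side of (\ref{eq:replace}) is now at most
$$
\sum_H \sqrt{ |\pi_{v,H}| \, \mathcal E_H } \le \sqrt{10/K} \sum_H |\nu_{v,H}| \, |\pi_{v,H}| \le \sqrt{10/K} \, E \, |\rho|.
$$
There are $\polylog(N)$ rounds, so the total error is below $N^{-c}$ for suitable $K$. Each round leaves at most $K$ labels per head at $v$, so all lists keep polynomial size. We output the footprints and weights at the last node.
\end{proof}

\subsection{Grammars with forbidden rules}
\begin{definition}
A \emph{grammar} has a set of \emph{symbols}, each with a size $|X| \in \{0,1,2,\dots\}$, and a set of \emph{rules} $r: X \to X_1 X_2$ with $|X| = |X_1| + |X_2| + 1$. Each rule $r$ has a nonnegative weight and two sets $D_{r,1}, D_{r,2}$ of \emph{forbidden} rules.

A \emph{derivation} from $X$ is a binary tree obtained by applying rules, starting from $X$, until all leaves have size zero. Its weight is the product of the weights of the rules at its nodes. It is \emph{valid} if, whenever a node uses a rule $r$, no node in its $i^{\text{th}}$ subtree uses a rule in $D_{r,i}$. The measure $\mu_X$ places the weight of each valid derivation from $X$ on the set of rules that it uses.
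\end{definition}

We will need to drop some of these constraints. In a \emph{relaxed derivation}, we allow leaves of positive size, called \emph{holes}. We may also mark some edges as \emph{cuts}, and we impose the validity condition only on pairs of nodes whose connecting path contains no cut.

\begin{definition}
A grammar is \emph{tame} if, for every constant $c$ and every symbol $X$, the relaxed derivations from $X$ with at most $c \sqrt{\log N}$ holes and cuts have total weight $N^{O(1)}$.
\end{definition}

\begin{lemma}
\label{lem:grammar}
Let $\cG$ be a tame grammar with $N^{O(1)}$ symbols and rules, whose symbols have size at most $\polylog(N)$. Then every $\mu_X$ is compressible.
\end{lemma}
\begin{proof}
Let $\Lambda = \lfloor \log^{1/4} N \rfloor$. We show by induction on the constant $k$ that the claim holds when all sizes are at most $\Lambda^k$. For $k = 0$ we can list $\mu_X$. So let $k \ge 1$ and $t = \Lambda^{k-1}$.

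\smallskip
\emph{Cutting a derivation into pieces.} The \emph{class} of a symbol $X$ is $\lceil |X|/t \rceil$. Consider a rule $X \to X_1 X_2$ with $|X| > t$. At most one of $X_1, X_2$ has the class of $X$. If neither does, we call the rule \emph{critical}.

A derivation from a symbol of size at most $t$ forms a single piece. For any other derivation, descend from the root through children of the same class until reaching a node with a critical rule. We call this path the \emph{spine}. The top piece consists of all nodes not strictly below the end of the spine. The two subtrees below it are cut recursively.

The pieces form a binary tree, which we call the \emph{shape}. Classes strictly decrease as we descend it. Hence the internal pieces of a given class lie at the top of disjoint subtrees, each with more than $t$ rules, and there are at most $\Lambda^2$ internal pieces in all. So there are $N^{o(1)}$ possible shapes. It suffices to compress the part of $\mu_X$ having one given shape.

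\smallskip
\emph{A grammar for the pieces.} Let $\cG'$ contain the symbols of $\cG$ of size at most $t$, with their rules. In addition, let $r$ be a critical rule with left side $X_r$. For every symbol $X'$ of the same class as $X_r$ with $|X'| \ge |X_r|$, add a symbol $(X',r)$ of size $|X'| - |X_r| + 1 \le t$. Add the following \emph{spine rules}:
\begin{itemize}
\item a copy of $r$ that rewrites $(X_r, r)$ to two symbols of size zero;
\item for each rule $X' \to X_1 X_2$ such that $(X',r)$ and some $(X_i,r)$ are defined, a copy in which $X'$ and $X_i$ are replaced by $(X',r)$ and $(X_i,r)$.
\end{itemize}
In the second case the other child has size less than $t$. Every rule of $\cG'$ has the weight of its original, and forbids all copies of the rules that its original forbids.

The derivations from $(X',r)$ are exactly the pieces whose spine starts at $X'$ and ends with $r$. Passing to the originals maps the relaxed derivations from any one symbol of $\cG'$ injectively to relaxed derivations of $\cG$, with at most two more holes. So $\cG'$ is tame. By induction, its measures $\mu'_H$ are compressible.

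\smallskip
\emph{A tree system for the shape.} A label is a symbol $H$ of $\cG'$, which is its head, together with a set of rules of $\cG'$. Its footprint is the set of their originals. Internal nodes of the shape take heads of the form $(X',r)$, leaves take heads of size at most $t$ from $\cG$, and the head at the root must start at $X$. We set $\nu_{v,H} = \mu'_H$. The edge predicates say that the two children of a node with head $(X',r)$ start at the two symbols produced by $r$.

If $u$ is an ancestor of $v$, then $\psi_{uv}$ says that no spine rule of $u$ forbids, in the subtree containing $v$, a rule used by $v$. All other predicates $\psi_{uv}$ are trivial. The measure of this system is the part of $\mu_X$ with the given shape. Note that each $\psi_{uv}$ is a conjunction of conditions on one rule from $u$ and one rule from $v$.

We need the following bound.
\begin{quote}
$(*)$ If we fix the heads of at most two nodes and omit their weights, then the remaining total envelope weight is at most $N^{O(1)}$.
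\end{quote}
Indeed, removing these nodes splits the shape into at most five subtrees. Each contributes the weight of a family of relaxed derivations from a fixed symbol, with at most two holes and $2\Lambda^2$ cuts. So $(*)$ follows from tameness.

\smallskip
\emph{Listing the labels.} Let $\rho$ be accessible. We go through the nodes $v$ in turn, replacing each $\nu_{v,H}$ by an explicit measure of no greater mass. This preserves $(*)$.

For each environment $\omega$, there is a set $U'(\omega)$ of rules of $\cG'$ such that $\chi(\alpha,\omega) = 1$ exactly when $\alpha$ uses no rule in $U'(\omega)$. Let $\rho'$ be the image of $\pi_{v,H}$ under $U'$. We claim that $\rho'$ is accessible. Its mass is $N^{O(1)}$ by $(*)$. For a set $R$ of rules of $\cG'$, the value $\av_{\rho'}(R)$ is the product of a value of $\av_\rho$ and a sum over the heads of the other nodes. In this sum, a node $u$ with head $H'$ contributes the mass of its labels that are compatible with every rule in $R$. This is one value of the function $\av$ for $\nu_{u,H'}$. We can compute it directly if $u$ has been processed, and can approximate it by induction otherwise. Use nonnegative underestimates with error at most $\delta$, and evaluate the sum by dynamic programming. Changing one node at a time and applying $(*)$ shows that the error is at most $\delta N^{O(1)}$. This proves the claim.

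Now compress $\mu'_H$, with error $\delta$, against the sum of $\rho'$ and a unit point mass at $\emptyset$. The result has mass within $\delta$ of $|\mu'_H|$. Scale it down so as to remove mass $\delta$, or all of its mass if less is present. It then has mass at most $|\mu'_H|$, and each value of $\av$ has changed by at most $\delta$. By (\ref{eq:replace}) and $(*)$, replacing the measures at $v$ causes error at most $\delta N^{O(1)}$. This is small enough when $\delta$ is a sufficiently small inverse power of $N$.

Once all labels are explicit, we finish by Lemma~\ref{lem:tree}. We have made $\polylog(N)$ rounds of polynomially many calls to the procedure for $k-1$, on measures that are themselves accessed through that procedure. As $k$ is constant, this is an NC algorithm.
\end{proof}

\subsection{A grammar for witness DAGs}
\begin{theorem}
\label{thm:count}
Suppose that $a$ converges and that $a_B \ge N^{-O(1)}$ for all $B$. For every constant $c$, there is an NC algorithm to compute $Z_{j,s}$ within additive error $N^{-c}$, for all $j$ and all $s \le \polylog(N)$.
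\end{theorem}
\begin{proof}
A \emph{list} is a pair $(P,Q)$, where $P$ is a set of variables and $Q = (j_1, \dots, j_k)$ is a sequence of other variables. Its \emph{successors} are the lists $(P_i, Q_i)$ for $1 \le i \le k$, where $P_i = P \cup \{j_1, \dots, j_{i-1}\}$ and $Q_i = (j_i, \dots, j_k)$. We use the lists $(\emptyset, (j))$, the lists $\mathsf L(A,j) = (\{j\}, Y_A \setminus \{j\})$ for $A \ni j$ (in increasing order), and their successors. Define
$$
g_{P,Q}(U) = \frac{q(U \cup P \cup Q)}{q(U \cup P)}.
$$
Extend the notation to $i = k+1$, where this series equals $1$. Then
$$
g_{P_i,Q_i}(U) - g_{P_{i+1},Q_{i+1}}(U) = \Bigl( 1 - \frac{q(U \cup P_i)}{q(U \cup P_{i+1})} \Bigr) g_{P_i,Q_i}(U).
$$
Summing over $i$ and using (\ref{eq:rec}) gives
\begin{equation}
\label{eq:g}
g_{P,Q}(U) = 1 + y \sum_{i=1}^k \ \sum_{A \ni j_i, \ Y_A \cap (U \cup P_i) = \emptyset} a_A \; g_{\mathsf L(A,j_i)}(U \cup P_i) \; g_{P_i,Q_i}(U).
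\end{equation}

Form a grammar with a symbol $(P,Q,s)$ of size $s$ for each list and each $s$ up to the required bound. For each $i$, each $A \ni j_i$ not meeting $P_i$, and each $s_1 + s_2 = s - 1$, include the rule
$$
(P,Q,s) \to (\mathsf L(A,j_i), s_1) \ \ (P_i, Q_i, s_2).
$$
It has weight $a_A$, and we call $A$ its \emph{event}. In its left subtree it forbids every rule whose event meets $P_i$. In its right subtree it forbids nothing.

By (\ref{eq:g}) and induction on $s$, the coefficient of $y^s$ in $g_{P,Q}(U)$ is the weight of the valid derivations from $(P,Q,s)$ having no event that meets $U$. In particular $Z_{j,s} = |\mu_X|$ for $X = (\emptyset,(j),s)$. By Lemma~\ref{lem:grammar}, it remains to show that the grammar is tame.

Consider the relaxed derivations from a given list, of any size up to our bound, with at most $K$ holes and cuts. We simplify them in three steps, adjusting the sizes of the symbols as needed.

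First, turn each hole into a leaf of size zero. Second, move each cut on a right edge up to the nearest left edge above it, or discard it if there is none. Every constraint runs along a path that starts with a left edge, so this only removes constraints. These two steps preserve the weight and are at most $\polylog(N)^K$-to-one.

Third, remove the cuts one at a time. Choose a node $u$ whose left edge is a cut and whose left subtree has no further cut. Delete $u$ and its left subtree, and put its right subtree in its place. This gives a relaxed derivation, because every choice of $i$ and $A$ available to a successor of a list is available to the list itself, with the same forbidden rules. The deleted part consists of a bad-event $A \ni j$, for some variable $j$ of the list at $u$, and a valid derivation from $\mathsf L(A,j)$. There are $\polylog(N)$ choices for the position of $u$ and for $j$. For each choice, the possible deleted parts have total weight at most
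$$
\sum_{A \ni j} a_A \, g_{\mathsf L(A,j)}(\emptyset) \big|_{y=1} = f_j(1) < 1.
$$
So each cut accounts for a factor $\polylog(N)$.

We are left with valid derivations. From $\mathsf L(A,j)$ or one of its successors, these have total weight at most $f_j(1)/a_A \le N^{O(1)}$. From $(\emptyset,(j))$, those of size at most $s$ have total weight at most $\sum_{\ell \le s} f_j(1)^\ell \le s+1$. Since $\polylog(N)^K = N^{o(1)}$ for $K = O(\sqrt{\log N})$, the grammar is tame.
\end{proof}

\subsection{Comparison with previous algorithms}
Unfolding (\ref{eq:g}) gives a self-avoiding recursion tree of the kind introduced by Weitz \cite{weitz} and used for negative activities in \cite{hsv}. Those algorithms explore the tree explicitly, at a cost of $d$ to the power of its depth.

The sampling step of Lemma~\ref{lem:tree} is Maurey's empirical method, derandomized by pairwise independence. Fox, Lov\'asz \& Zhao \cite{flz} gave deterministic additive approximations for sums with pairwise constraints on a fixed number of nodes. Yin \& Zhang \cite{yz} repeatedly compress weighted sums inside a dynamic program in order to count beyond bounded degree. In Lemma~\ref{lem:grammar}, the partition into pieces is the one familiar from parallel tree contraction \cite{mr}. Gaining a power of $\log N$ at each of a constant number of levels is in the spirit of Nisan \& Zuckerman \cite{nz}.

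\section{Fixing bits while preserving convergence}
\label{sec:round}
Let $T \subseteq [n]$, and let $\epsilon \in (0,1]$ satisfy $1/\epsilon \le \polylog(N)$. Suppose that each $a_B(x)$ is a multilinear function of the coordinates $x_j$ with $j \in T \cap Y_B$. We assume that it is computable in NC, and that $a_B(x) \ge N^{-2}$ on $[0,1]^T$. Given that $(1+\epsilon) a(\frac12, \dots, \frac12)$ converges, we want to find $x^* \in \{0,1\}^T$ such that $a(x^*)$ converges.

Our potential function is essentially a ratio of two functions that are affine in each coordinate, like the barrier functions of \cite{mss}. We decrease it by following either the gradient or directions of negative curvature, as in recent discrepancy algorithms such as \cite{ej}.

\subsection{The potential function}
We use the following parameters:
$$
z_0 = 1 + \frac{\epsilon}{2}, \qquad \beta = \frac{\epsilon}{100 w}, \qquad L = \frac{\log^2 N}{\epsilon}, \qquad \Gamma = \frac{300 L^2}{\beta},
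$$
$$
S = 2 \Bigl\lceil \frac{10^5 \, w \Gamma L^2 \log N}{\beta^2} \Bigr\rceil, \qquad M = \frac{50 w S}{\beta}, \qquad \theta = \frac{\log N}{S^2}.
$$
Each of them lies between $1/\polylog(N)$ and $\polylog(N)$. Let $\gamma(s) = e^{-\theta s^2}$, and for a power series $F$ define
$$
\langle F \rangle_0 = \sum_s \gamma(s) F_s, \qquad \langle F \rangle_1 = \sum_s s \, \gamma(s) F_s.
$$
There are at most $m^s$ wdags with $s$ nodes, so all sums of this form below converge absolutely.

A \emph{state} is a pair $(x,z)$ with $x \in [0,1]^T$ and $1 \le z \le z_0$. A variable $j$ is \emph{live} if $j \in T$ and $\beta \le x_j \le 1-\beta$. In a given state, the series $q$ and $Z_j$ refer to the weights $z \, a(x)$. Set $\sigma_j = \frac{1}{2N} + x_j(1-x_j)$ if $j$ is live, and $\sigma_j = \frac{1}{2N}$ otherwise. Define
$$
\cZ = \sum_{j=1}^n \sigma_j Z_j, \qquad \Psi = (z_0/z)^L \, \langle \cZ \rangle_0.
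$$
Note that $\Psi \ge \langle \cZ \rangle_0 \ge \frac{1}{2N}$. We call the state \emph{safe} if $\Psi \le N^2$.

A \emph{move of length $\eta$} either changes each live coordinate by at most $\eta$, or decreases $\log z$ by $\eta$. When we differentiate $\Psi$ or evaluate it after a move, we hold the set of live variables fixed. We write $\partial_j$ for the derivative in $x_j$. For live $j$, multilinearity and nonnegativity give
\begin{equation}
\label{eq:rel}
|\partial_j a_B| \le a_B/\beta, \qquad |\partial_j \sigma_j| \le 2\sigma_j/\beta.
\end{equation}

\begin{proposition}
\label{prop:safe}
Consider a safe state and a move of length $\eta \le 1/M$.
\begin{enumerate}
\item We have $z \ge z_0 e^{-\epsilon/100}$, and $N^{-16/S} z \, a(x)$ converges.
\item Before and after the move, $\gamma(s) Z_{j,s} \le N^{-20 s/S}$ for all $j$ and all $s \ge 40 S$. Furthermore, $\Psi$ can be computed within $N^{-30}$ in NC.
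\item For $k = 2,3$, the value of $\Psi$ after the move differs from its Taylor approximation of degree $k-1$, in the coordinates $x$ and $\log z$, by at most $4 (M\eta)^k \Psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $(z_0/z)^L \le 2N^3$, which gives the bound on $z$. In particular, the move keeps $z \ge 1$. Since $\gamma(S) = 1/N$ and $\sigma_j \ge \frac{1}{2N}$, we have $\sum_{s \le S} Z_{j,s} \le 2N^4$. So Proposition~\ref{prop:growth} gives (1).

Let $a'$ be the weights before or after the move. Then $a' \le (1+\eta/\beta)^w z \, a(x) \le N^{1/S} z \, a(x)$, so $N^{-17/S} a'$ converges. By Proposition~\ref{prop:renewal}, the weights $N^{-18/S} a'$ have $Z_j(1) \le 1/(1 - N^{-1/S}) \le S$. Hence the weights $a'$ have $Z_{j,s} \le S N^{18 s/S}$. For $s \ge 40S$ we have $\gamma(s) \le N^{-40 s/S}$, and the first part of (2) follows.

To compute $\Psi$, we may therefore ignore the terms with $s > 40 S$. For the others, apply Theorem~\ref{thm:count} to the weights $N^{-18/S} a'$ and multiply by $N^{18 s/S} \le N^{720}$.

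For (3), the part of $\Psi$ coming from wdags with $s$ nodes is $z^{s-L}$ times a nonnegative combination of products. Each product has at most $ws+2$ factors of the form $x_j$ or $1-x_j$ with $j$ live. So the Taylor error of this part is at most $\tau^k e^\tau$ times its value, where $\tau = \eta (ws + L + 2)/\beta$. For $s \le 40 S$ we have $\tau \le M\eta \le 1$, so these terms contribute at most $e (M\eta)^k \Psi$. For larger $s$ we have $\tau \le M \eta s/(40 S)$, and by (2) these terms contribute less than $(M\eta)^k \Psi$.
\end{proof}

\subsection{Finding a descent direction}
The next estimate is where we use the algebraic structure of the independence polynomial. For a series $F$, let $|F|$ denote the series with coefficients $|F_s|$.

\begin{proposition}
\label{prop:curv}
For every live variable $j$, we have
$$
\partial_j^2 \langle \cZ \rangle_0 \le -2 + \frac{2 \langle Z_j \rangle_1}{\beta} \Bigl( \bigl| \partial_j \langle \cZ \rangle_0 \bigr| + 2\theta \bigl\langle |\partial_j \cZ| \bigr\rangle_1 \Bigr).
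$$
\end{proposition}
\begin{proof}
Each $q(U)$ is affine in $x_j$, and is independent of $x_j$ when $j \in U$. Differentiate the identity $q(\emptyset) \cZ = \sum_i \sigma_i q(\{i\})$ twice. Since $\partial_j^2 \sigma_j = -2$, we get
$$
\partial_j^2 \cZ = 2 h \, \partial_j \cZ - 2 Z_j, \qquad \text{where } h = -\frac{\partial_j q(\emptyset)}{q(\emptyset)}.
$$
By (\ref{eq:rec}),
$$
h = y \sum_{B \ni j} z \, (\partial_j a_B) \frac{q(Y_B)}{q(\emptyset)}, \qquad Z_j - 1 = y \sum_{B \ni j} z \, a_B \frac{q(Y_B)}{q(\emptyset)}.
$$
The ratios $q(Y_B)/q(\emptyset)$ have nonnegative coefficients. So $h_0 = 0$, and (\ref{eq:rel}) gives $|h_s| \le Z_{j,s}/\beta$. Hence $|\langle h \rangle_0| \le \langle |h| \rangle_1 \le \langle Z_j \rangle_1/\beta$.

Next, $\gamma(s+s') = \gamma(s) \gamma(s') e^{-2\theta s s'}$ differs from $\gamma(s)\gamma(s')$ by at most $2\theta s s' \gamma(s) \gamma(s')$. Therefore
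$$
\langle h \, \partial_j \cZ \rangle_0 \le \langle h \rangle_0 \, \langle \partial_j \cZ \rangle_0 + 2\theta \, \langle |h| \rangle_1 \, \bigl\langle |\partial_j \cZ| \bigr\rangle_1.
$$
The result follows, since $\langle Z_j \rangle_0 \ge 1$.
\end{proof}

\begin{lemma}
\label{lem:descent}
In a safe state with at least one live variable, one of the following holds:
\begin{enumerate}
\item[(a)] $\partial \Psi/\partial \log z \ge L \Psi$;
\item[(b)] $\sum_{j \text{ live}} |\partial_j \Psi| \ge \Psi/(200 L M)$;
\item[(c)] $\sum_{j \text{ live}} \min\{ \partial_j^2 \Psi, 0 \} \le -\Psi/(100 L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (a) and (b) fail. Write $W = \langle \cZ \rangle_0$, and let $n' \ge 1$ be the number of live variables. Since (a) fails, we have $\langle \cZ \rangle_1 \le 2LW$.

We first bound $W$. Let $s_1 = (2\theta)^{-1/2}$, so that $s_1 \ge 4L$. For $s, s' \le s_1$ we have $\gamma(s+s') \ge \gamma(s)\gamma(s')/e$. So Proposition~\ref{prop:renewal} gives
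$$
\Bigl( \sum_{s \le s_1} \gamma(s) Z_{j,s} \Bigr)^2 \le e \langle Z_j^2 \rangle_0 \le e \bigl( \langle Z_j \rangle_0 + \langle Z_j \rangle_1 \bigr).
$$
The terms with $s > s_1$ contribute at most $\langle Z_j \rangle_1/s_1$ to $\langle Z_j \rangle_0$. Multiply by $\sigma_j$, sum over $j$, and apply Cauchy--Schwarz. Since $\sum_j \sigma_j \le \frac12 + \frac{n'}{4} \le n'$, we get
$$
W \le \frac{\langle \cZ \rangle_1}{s_1} + \sqrt{ e n' \bigl( W + \langle \cZ \rangle_1 \bigr) } \le \frac{W}{2} + \sqrt{3 e L n' W}.
$$
Thus $W \le 33 L n'$, and $\langle \cZ \rangle_1 \le 66 L^2 n'$.

Call a live variable \emph{good} if $\langle Z_j \rangle_1 \le \Gamma$. Live variables have $\sigma_j \ge \beta/2$. So at most $132 L^2 n'/(\beta \Gamma) \le n'/2$ of them are not good.

We now sum Proposition~\ref{prop:curv} over the good variables. The constant terms contribute at most $-n' \le -W/(33L)$. Since (b) fails and $M \ge \Gamma/\beta$, the gradient terms contribute at most $W/(100L)$.

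For the remaining terms, (\ref{eq:rel}) gives $\sum_{j \text{ live}} |\partial_j \cZ_s| \le (ws+2) \cZ_s/\beta$. Also, by Proposition~\ref{prop:safe}(2),
$$
\sum_s s^2 \gamma(s) \cZ_s \le 40 S \langle \cZ \rangle_1 + N^{-100} \le 81 S L W.
$$
So these terms contribute at most
$$
\frac{4\Gamma\theta}{\beta} \cdot \frac{3w}{\beta} \cdot 81 S L W = \frac{972 \, w \Gamma L \log N}{\beta^2 S} \, W \le \frac{W}{100 L}.
$$
The total is at most $-W/(100L)$. Multiplying by $(z_0/z)^L$ gives (c).
\end{proof}

\subsection{The rounding algorithm}
\begin{theorem}
\label{thm:round}
In the setting of this section, suppose that $(1+\epsilon) a(\frac12, \dots, \frac12)$ converges. Then there is an NC algorithm to find $x^* \in \{0,1\}^T$ such that $a(x^*)$ converges.
\end{theorem}
\begin{proof}
Start at $x = (\frac12, \dots, \frac12)$ and $z = z_0$. By Proposition~\ref{prop:renewal}, each $Z_j(1)$ is at most $4/\epsilon$, so this state is safe. Let $\eta = 1/(1600 L M^3)$. While some variable is live, we carry out the following round.

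Estimate $\partial_j \Psi$ and $\partial_j^2 \Psi$ within $N^{-5}$, for all live $j$. By Proposition~\ref{prop:safe}, central differences with step $N^{-10}$ suffice. Then consider these moves:
\begin{enumerate}
\item[(A)] decrease $\log z$ by $\eta$;
\item[(B)] change each live $x_j$ by $\eta$, against the sign of the estimate of $\partial_j \Psi$;
\item[(C)] for each vector $\xi$ in a polynomial-size space of pairwise independent unbiased signs, change $x_j$ by $\eta \xi_j$ for every live $j$ whose estimate of $\partial_j^2 \Psi$ is negative.
\end{enumerate}
Evaluate $\Psi$ after each of these moves, and make the best one. Then update the set of live variables. This can only decrease $\Psi$.

We apply Lemma~\ref{lem:descent} and Proposition~\ref{prop:safe}(3), at first ignoring the estimation errors. In case (a), move (A) changes $\Psi$ by at most $(-\eta L + 4M^2\eta^2)\Psi$. In case (b), move (B) changes it by at most
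$$
\Bigl( -\frac{\eta}{200 L M} + 4 M^2 \eta^2 \Bigr) \Psi = -\frac{\eta}{400 L M} \Psi.
$$
In case (c), the linear terms and the mixed second derivatives vanish on average over $\xi$. So some move (C) changes $\Psi$ by at most
$$
\Bigl( -\frac{\eta^2}{200 L} + 4 M^3 \eta^3 \Bigr) \Psi = -\frac{\eta^2}{400 L} \Psi.
$$
The estimation errors cost $O(N^{-4})$ in all, whereas $\Psi \ge \frac{1}{2N}$. Hence every round multiplies $\Psi$ by at most $1 - \eta^2/(800L)$. It follows that all states are safe, and that the process stops after $O(L \eta^{-2} \log N) = \polylog(N)$ rounds.

At the end, every coordinate of $x$ is within $\beta$ of $0$ or $1$. Let $x^*$ be the nearest vertex of the cube. By multilinearity, $a_B(x) \ge (1-\beta)^w a_B(x^*) \ge (1 - \epsilon/100) a_B(x^*)$. Since $N^{-16/S} \ge e^{-\epsilon/100}$, Proposition~\ref{prop:safe}(1) gives
$$
N^{-16/S} z \, a(x) \ge e^{-\epsilon/50} (1 + \epsilon/2)(1 - \epsilon/100) \, a(x^*) \ge a(x^*).
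$$
The left side converges, and so $a(x^*)$ converges.
\end{proof}

\section{The Lov\'asz Local Lemma}
\label{sec:lll}
We now adopt the model of \cite{harris1}. Each of the $n$ variables is a string of $b$ independent fair bits. A partial assignment to these bits is \emph{graded} if, for some $\ell$, it assigns the first $\ell - 1$ bits of every variable and no bit after the $\ell^{\text{th}}$. A \emph{graded partial-expectations oracle (PEO)} computes the conditional probability of each bad-event, given any graded partial assignment. An algorithm that computes conditional probabilities for all partial assignments is a special case.

We use the following consequence of the variable-partitioning lemma of that paper.

\begin{lemma}[\cite{harris1}]
\label{lem:partition}
If $w \le \polylog(N)$, then there is an NC algorithm to partition $[n]$ into $R \le \polylog(N)$ sets $T_1, \dots, T_R$ such that $|Y_B \cap T_i| \le O(\log N)$ for all $B$ and $i$.
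\end{lemma}

\begin{theorem}
\label{thm:main}
Suppose that $w$, $b$ and $1/\epsilon$ are at most $\polylog(N)$, and that the bad-events have a graded PEO in NC. Suppose that the weights
$$
(1+\epsilon) \max\{ \Pr(B), 1/N \}, \qquad B \in \cB,
$$
satisfy Shearer's criterion, that is, they converge. Then there is an NC algorithm to find a configuration avoiding $\cB$.
\end{theorem}
\begin{proof}
We may assume $\epsilon \le 1$. Apply Lemma~\ref{lem:partition}. We fix the bits in $J = bR$ stages, looping over $\ell = 1, \dots, b$ and then over $i = 1, \dots, R$. Each stage fixes the $\ell^{\text{th}}$ bit of every variable in $T_i$. Let $\delta = \epsilon/(4J)$, and let $p_t(B)$ be the conditional probability of $B$ after $t$ stages. We maintain the invariant that the weights
\begin{equation}
\label{eq:inv}
(1+\delta)^{J-t} \Bigl( p_t(B) + \frac{\epsilon}{4N} \Bigr)
\end{equation}
converge. This holds for $t = 0$, because $e^{\epsilon/4} (1 + \epsilon/4) \le 1+\epsilon$.

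Consider stage $t+1$. For each $B$, use the PEO to compute its conditional probability under each of the $N^{O(1)}$ assignments to the $\ell^{\text{th}}$ bits of $Y_B \cap T_i$. All of these queries are graded. Let $p_B(x)$ be the multilinear extension of this table. It is computable in NC, and $p_B(\frac12, \dots, \frac12) = p_t(B)$. Apply Theorem~\ref{thm:round} with $T = T_i$, with slack $\delta$, and with
$$
a_B(x) = (1+\delta)^{J-t-1} \Bigl( p_B(x) + \frac{\epsilon}{4N} \Bigr) \ge N^{-2}.
$$
The resulting assignment gives (\ref{eq:inv}) for $t+1$.

After the last stage, each $p_J(B)$ is $0$ or $1$. Convergence forces $p_J(B) < 1$, so no bad-event is true.
\end{proof}

Theorem~\ref{thm:main} covers the asymmetric LLL and the cluster-expansion criterion, since both imply convergence. The latter criterion is due to Bissacot et al.\ \cite{bfps}; see \cite{harris2} for the formulation with wdags. It states that $a$ converges if there are nonnegative numbers $u_B$ with
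$$
u_B \ge a_B \sum_I \prod_{A \in I} u_A \qquad \text{for all } B,
$$
where $I$ ranges over the sets of bad-events that meet $Y_B$ and whose variable sets are pairwise disjoint. It shows that, for bad-events on few variables, the classical condition already has enough slack for us.

\begin{theorem}
\label{thm:sym}
Suppose that $w, b \le \polylog(mn)$, and that the bad-events have a graded PEO in NC. If $epd \le 1$, then there is an NC algorithm to find a configuration avoiding $\cB$.
\end{theorem}
\begin{proof}
We may assume $d \le m$. Take $N \ge 3m + n$, so that $\max\{\Pr(B), 1/N\} \le 1/(ed)$. By Theorem~\ref{thm:main}, it suffices to show that the constant weights $(1 + \frac{1}{6w})/(ed)$ converge.

Set $u_B = 1/d$ for all $B$. Partition the bad-events meeting $Y_B$ into at most $w$ groups, of sizes $d_1, d_2, \dots$, so that the members of each group have a common variable. A set $I$ as above contains at most one member of each group. Since $\sum_i d_i \le d$, we get
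$$
\sum_I \prod_{A \in I} u_A \le \prod_i \Bigl( 1 + \frac{d_i}{d} \Bigr) \le \Bigl( 1 + \frac1w \Bigr)^w \le e^{1 - \frac{1}{6w}} \le \frac{e}{1 + \frac{1}{6w}}.
$$
So the cluster-expansion criterion holds.
\end{proof}

\section{Applications}
\label{sec:apps}

\subsection{Satisfiability}
The NC algorithm of \cite{cgh} satisfies a $k$-CNF formula when each clause meets at most $2^{k/(1+\epsilon)}/e - 1$ others. We reach the bound given by the LLL.

\begin{corollary}
\label{cor:sat}
There is an NC algorithm with the following property. Given any $k$, and a CNF formula whose clauses each have $k$ distinct variables and share variables with at most $2^k/e - 1$ other clauses, it finds a satisfying assignment.
\end{corollary}
\begin{proof}
The bad-events are the violated clauses, and they have an obvious PEO. Let $k_0 = \lceil \log_2 (em) \rceil$. If $k \le k_0$, apply Theorem~\ref{thm:sym} with $p = 2^{-k}$. Otherwise, keep only $k_0$ literals of each clause, and apply it with $p \le 1/(em)$ and $d \le m$.
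\end{proof}

Gebauer, Szab\'o \& Tardos \cite{gst} constructed unsatisfiable formulas in which each clause meets at most $(1/e + O(k^{-1/2})) 2^k$ others. So the bound in Corollary~\ref{cor:sat} cannot be improved by more than a factor $1 + O(k^{-1/2})$.

\subsection{Hypergraph coloring}
We finish with the problem for which the LLL was introduced \cite{el}.

\begin{corollary}
There is an NC algorithm with the following property. Given any $k$, and a $k$-uniform hypergraph in which each edge meets at most $2^{k-1}/e - 1$ other edges, it finds a $2$-coloring with no monochromatic edge.
\end{corollary}
\begin{proof}
The event that an edge is monochromatic has probability $2^{1-k}$ and an obvious PEO. If $k > 1 + \lceil \log_2(em) \rceil$, first shrink every edge to that size. Then apply Theorem~\ref{thm:sym}.
\end{proof}

\end{document}
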